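\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}

\def\A{{\mathcal A}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\T{{\mathcal T}}
\def\bM{{\bf M}}
\def\bt{{\bf t}}
\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\var{\operatorname{Var}}
\def\emb{\operatorname{emb}}
\def\eps{\epsilon}

\title{The width of threshold windows, and conditional nesting,\\ in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an increasing graph property which holds with probability at least $\eps$ in $\G(n,d)$ holds with probability at least $1-\eps$ in $\G(n,d')$, provided that $d'\ge K$ and $d'-d\ge\max\{5,\,Kd\log d/\log n\}$, where $K$ depends only on $\eps$. In particular, five additional degrees suffice for every property when $d\to\infty$ and $d=o(\log n/\log\log n)$. The term $d\log d/\log n$ is best possible up to a constant factor.

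Equivalently, $\G(n,d)$ can be nested in $\G(n,d')$ with probability close to one even after each of the two graphs is conditioned on an arbitrary graph property whose probability is bounded away from zero.
\end{abstract}

\section{Introduction}

We study two questions on how the random $d$-regular graph $\G(n,d)$ changes as $d$ increases. How many additional degrees make a possible increasing property almost certain? And do the monotone couplings between different degrees survive conditioning?

\subsection{Threshold windows}

A \emph{graph property} is a family of graphs on $[n]$ closed under isomorphism. It is \emph{increasing} if it is also closed under adding edges. For the binomial random graph $\G(n,p)$ there is a general theory of such properties. Bollob\'as and Thomason~\cite{BT} proved that they have thresholds. Friedgut and Kalai~\cite{FK}, and then Bourgain and Kalai~\cite{BK}, used the symmetry of a graph property to bound the width of its threshold window in $p$, and the conjectured bound $O(1/\log^2n)$ is proved in the recent preprint~\cite{OAI}. For small $p$, Friedgut~\cite{F} showed that a coarse threshold is always caused by subgraphs of bounded size.

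These theorems rely on the independence of the edges. For $d\gg\log n$ their conclusions pass to $\G(n,d)$, up to an error $o(d)$ in the degree, through the sandwich conjecture of Kim and Vu~\cite{KV}, which was proved by Behague, Il'kovi\v c and Montgomery~\cite{BIM}. No such sandwich exists for $d=O(\log n)$, and we know of no general bound on threshold windows in that range. Our main result gives a bound for all degrees.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is $K>0$ such that the following holds. Let $3\le d<d'\le n-1$, where $dn$ and $d'n$ are even, and suppose that
\begin{equation}\label{gap}
d'\ge K\quad\mbox{and}\quad d'-d\ge\max\Big\{5,\ K\,\frac{d\log d}{\log n}\Big\}.
\end{equation}
If $\A$ is an increasing graph property and $\pr(\G(n,d)\in\A)\ge\eps$, then $\pr(\G(n,d')\in\A)\ge1-\eps$.
\end{thm}

Thus every threshold that lies at a growing degree $d=n^{o(1)}$ is sharp, and for $d=O(\log n/\log\log n)$ its window contains only boundedly many degrees. The condition $d'\ge K$ is necessary: for fixed $d'$, the probability of containing a triangle stays away from $1$. The next theorem shows that the second term in the maximum has the right order.

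\begin{thm}\label{thm:lower}
There is $c>0$ such that the following holds for large $n$. For every integer $k\ge9$ with $k\log k\le\log n$ there are an even $d$ with $cn\le d^k\le n$ and an increasing graph property $\A$ such that $\pr(\G(n,d)\in\A)\ge c$, while $\pr(\G(n,d')\in\A)\le1/2$ for all $d\le d'\le d+d/k$ with $d'n$ even.
\end{thm}

Here $d/k\sim d\log d/\log n$. So $\log n/\log\log n$ is the order of the degree beyond which threshold windows can be unbounded.

\subsection{Nesting random regular graphs}

Gao, Isaev and McKay~\cite{GIM} conjectured that, apart from two exceptional pairs $d\le d'$, one can couple $\G(n,d)$ and $\G(n,d')$ so that asymptotically almost surely (a.a.s.) the first is a subgraph of the second. Gao~\cite{Gao} estimated the variance of the number of perfect matchings in $\G(n,d)$ and deduced the conjecture for even $n$ and $\log^7n\ll d=O(n^{1/7}/\log n)$. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} refined her estimates and reached all $3\le d\le n^{1/7}/\log n$, for even $n$ and $d'\to\infty$. Further cases are in~\cite{BIM,IMSZ}.

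Such a coupling shows that the probability of an increasing property cannot drop appreciably as the degree grows. It does not show that the probability rises. That requires the following stronger form of nesting, which is equivalent to Theorem~\ref{thm:main}.

\begin{thm}\label{thm:nest}
For every $\eps>0$ there is $K>0$ such that the following holds for $n,d,d'$ as in Theorem~\ref{thm:main}. Let $\mathcal P$ and $\mathcal Q$ be any graph properties with $\pr(\G(n,d)\in\mathcal P)\ge\eps$ and $\pr(\G(n,d')\in\mathcal Q)\ge\eps$. Let $G$ be $\G(n,d)$ conditioned on $\mathcal P$, and let $G'$ be $\G(n,d')$ conditioned on $\mathcal Q$. Then $G$ and $G'$ can be coupled so that $\pr(G\subseteq G')\ge1-\eps$.
\end{thm}

The proof of Theorem~\ref{thm:main} starts from the idea behind~\cite{Gao,HLMPW}, that the degree can be raised by adding random perfect matchings. It then has two parts. First we show that averaging \emph{any} graph property over the last few matchings leaves essentially a function of the short cycles. This resembles the outcome of small subgraph conditioning~\cite{RW,J} and of Gao's regression on triangles, but needs no moment calculation for the property. As in~\cite{FK,BK,F}, symmetry controls the low-degree part of the property. The high-degree part is suppressed by Kempe swaps, which change the matchings but not their union. Second, we show that two spare matchings suffice to replace one typical family of short cycles by another. This uses switchings along alternating paths of logarithmic length, a device that also appears in~\cite{BIM}.

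Asymptotic notation refers to $n\to\infty$ and is uniform in all other parameters within their stated ranges. Implicit constants, and the constants $C$, are absolute. Distances between distributions are in total variation.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $n$ be even. A \emph{$D$-tuple} is a sequence $\bM=(M_1,\ldots,M_D)$ of perfect matchings of $K_n$. We view it as a multigraph in which the edges of $M_i$ have colour $i$; two parallel edges form a cycle of length $2$. Write $M_i(v)$ for the partner of $v$ in $M_i$, write $\bM|_a=(M_1,\ldots,M_a)$, and let $U(\cdot)$ denote the underlying simple graph on $[n]$. For $30\le D\le n^{1/100}$ set
\[
L=\Big\lfloor\frac{\log n}{20\log D}\Big\rfloor,\qquad\mbox{so that $L\ge5$ and $D^L\le n^{1/20}$}.
\]
A cycle of a $D$-tuple is \emph{short} if its length is at most $L$. Let $\Gamma(\bM)$ be the labelled, coloured subgraph formed by the short cycles.

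Fix $S\subseteq[n]$ with $|S|\le n^{1/100}$. A family of graphs is \emph{$S$-invariant} if it is preserved by the permutations that fix $S$ pointwise. A \emph{pin} is a set $F_0$ of vertex-disjoint coloured edges inside $S$. A random $D$-tuple is \emph{standard with pin $F_0$} if, for some $0\le a\le D$, it is uniform among the $D$-tuples that contain $F_0$ and whose first $a$ matchings are pairwise disjoint. It is \emph{free} if its matchings are independent and uniform. Pins are needed only for odd orders, and on a first reading one may take $S=F_0=\emptyset$.

The two parts of the argument are the following theorems, proved in Sections~\ref{sec:smooth} and~\ref{sec:embed}.

\begin{thm}\label{thm:smooth}
Let $30\le D\le n^{1/100}$ and $q>D$. Let $\bM$ be a free $q$-tuple, let $\A$ be $S$-invariant, and set $\bar h=\pr(U(\bM)\notin\A\mid\bM|_D)$. There is a function $g$ of $\Gamma(\bM|_D)$, with values in $[0,1]$, such that for all $30/D\le\eta<1$,
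\[
\ex(\bar h-g)^2\le\eta+\frac{C}{\eta^{15}}\cdot\frac{q}{(q-D)L}+o(1).
\]
\end{thm}

\begin{thm}\label{thm:embed}
Let $30\le D\le n^{1/100}$. Let $\bM$ and $\bM^*$ be standard $D$-tuples with pins $F_0$ and $F_0^*$, and let $\A$ be increasing and $S$-invariant. For every function $g$ of $\Gamma(\bM)$ with values in $[0,1]$,
\[
\ex\big[g\,{\bf1}\{U(\bM-F_0)\in\A\}\big]\ge\pr\big(U(\bM^*|_{D-2}-F_0^*)\in\A\big)\,\ex g-O(1/D)-o(1).
\]
\end{thm}

We also use three known results. The first builds on the variance estimate of~\cite{Gao}.

\begin{thm}[\cite{HLMPW}]\label{thm:contig}
Let $n$ be even and $3\le d\le n^{1/10}$. An event that holds a.a.s.\ for the union of a uniformly random $d$-tuple of pairwise disjoint perfect matchings also holds a.a.s.\ for $\G(n,d)$.
\end{thm}

\begin{thm}[\cite{BIM}]\label{thm:sandwich}
If $d\ge C\log n$, there is a coupling in which a.a.s.\ $\G(n,d/2n)\subseteq\G(n,d)\subseteq\G(n,\min\{1,2d/n\})$.
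\end{thm}

\begin{thm}[\cite{GO}; see also~\cite{Gao}]\label{thm:edge}
Let $d=o(n)$, and let $H$ be a graph on $[n]$ with degrees $d_v^H\le d$ and with $dn-2e(H)=\Omega(dn)$. For $uv\notin H$,
\[
\pr(uv\in\G(n,d)\mid H\subseteq\G(n,d))=(1+O(d/n))\frac{(d-d_u^H)(d-d_v^H)}{dn-2e(H)}.
\]
\end{thm}

\subsection{Unions of disjoint matchings}

\begin{lemma}\label{lem:core}
For every $\delta>0$ there are $c,K>0$ such that the following holds for large even $n$. Suppose $3\le d\le n^c$, $d'\le n^{1/100}$ and~\eqref{gap}. Let $\bM^-$ and $\bM^+$ be a standard $d$-tuple and a standard $d'$-tuple, with pins $F^-$ and $F^+$, and let $\A$ be increasing and $S$-invariant. Then we cannot have both
\[
\pr(U(\bM^--F^-)\in\A)\ge\delta\quad\mbox{and}\quad\pr(U(\bM^+-F^+)\notin\A)\ge\delta.
\]
\end{lemma}

\begin{proof}
Suppose both hold. We will choose constants $\eta$, $d_0\ge30/\eta$, $c$ and $K\ge d_0+5$, in this order. Set $D=\max\{d,d_0\}+2$ and $q=d'-2$, so that $q>D$. Let $\bM$ be a free $q$-tuple, take $\bar h$ and $g$ from Theorem~\ref{thm:smooth}, and put $\zeta=\|\bar h-g\|_2$.

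Apply Theorem~\ref{thm:embed} with $d'$ colours and the constant function $1$, taking $\bM^+$ as the first tuple and a free tuple as the second. It gives $\ex\bar h\ge\delta-O(1/d_0)-o(1)$.

Let $f={\bf1}\{U(\bM|_D)\in\A\}$. As $\A$ is increasing, $f\bar h=0$, so $\ex fg\le\zeta$. Apply Theorem~\ref{thm:embed} again, now to $\bM|_D$ and to $\bM^-$ extended by $D-d$ independent uniform matchings. This yields
\begin{equation}\label{contradiction}
\zeta\ge\ex fg\ge\delta\,\ex g-O(1/d_0)-o(1)\ge\delta^2-\zeta-O(1/d_0)-o(1).
\end{equation}
If $d\ge d_0$, then $q-D=d'-d-4\ge(d'-d)/5$, and~\eqref{gap} gives
\[
\frac{q}{(q-D)L}=\frac1L+\frac{D}{(q-D)L}=O(c+1/K).
\]
If $d<d_0$, the left side is $o(1)$. Hence $\zeta^2\le\eta+O(\eta^{-15}(c+1/K))+o(1)$. This contradicts~\eqref{contradiction} when $\eta$ is small, $d_0$ is large, $c$ is small and $K$ is large.
\end{proof}

\subsection{Small degrees}\label{sec:small}

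We prove Theorem~\ref{thm:main} when $d\le n^c$ and $d'\le n^{1/200}$, for a sufficiently small $c=c(\eps)\le1/400$. Since $n>K$, we may assume that $n$ is large. Suppose that $\pr(\G(n,d)\in\A)\ge\eps$ and $\pr(\G(n,d')\notin\A)\ge\eps$.

By passing to subsequences, and then to level sets, Theorem~\ref{thm:contig} gives $\delta=\delta(\eps)>0$ with the following property for all large even orders and all degrees in its range. If a $[0,1]$-valued function has mean at least $\eps/2$ on the random regular graph, then it has mean at least $2\delta$ on the union of disjoint matchings. For even $n$ this contradicts Lemma~\ref{lem:core} with $S=\emptyset$.

Let $n$ be odd, so that $d$ and $d'$ are even. For $b\in\{d,d'\}$ put $B_b=\{12,34,\ldots,(b-1)b\}$. Condition $\G(n,b)$ on the neighbourhood of vertex $n$ being $[b]$, which does not change the probability of $\A$. By Theorem~\ref{thm:edge}, a.a.s.\ no edge of $B_b$ is present. Given this, the graph is distributed as follows: condition $\G(n-1,b)$ on containing $B_b$, delete $B_b$, and join $n$ to $[b]$.

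Every $b$-regular graph on $[n-1]$ contains $(1+o(1))(b(n-1))^{b/2}$ sequences of $b/2$ disjoint oriented edges. So, up to isomorphism and an error $o(1)$, conditioning on $B_b$ is the same as marking a uniformly random such sequence. This is true both for $\G(n-1,b)$ and for the union of $b$ disjoint matchings. Let $\phi_b(H)$ be the probability that deleting such a random sequence from $H$, and joining its vertices to $n$, produces a member of $\A$. Apply the definition of $\delta$ to $\phi_d$ and to $1-\phi_{d'}$, and then fix a most favourable colouring of the marked edges. We obtain standard tuples $\bM^\pm$ on $[n-1]$, whose pins $F^-$ and $F^+$ are colourings of $B_d$ and $B_{d'}$, such that
\[
\pr(U(\bM^--F^-)\in\A')\ge\delta\quad\mbox{and}\quad\pr(U(\bM^+-F^+)\notin\A')\ge\delta.
\]
Here $\A'$ consists of the graphs on $[n-1]$ that lie in $\A$ after $n$ is joined to $[d]$; the second inequality uses $[d]\subseteq[d']$. The family $\A'$ is increasing and $S$-invariant for $S=[d']$. This again contradicts Lemma~\ref{lem:core}.

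\subsection{Large degrees}

Suppose $d>n^c$. Then~\eqref{gap} gives $d'\ge cKd$. By Theorem~\ref{thm:sandwich}, $\G(n,2d/n)\in\A$ with probability at least $\eps-o(1)$. The graph $\G(n,d'/2n)$ contains $\lfloor cK/4\rfloor$ independent copies of $\G(n,2d/n)$, so it lies in $\A$ with probability at least $1-\eps/2$ if $K$ is large. A second use of Theorem~\ref{thm:sandwich} finishes this case.

Finally suppose $d\le n^c$ and $d'>n^{1/200}$. Apply Section~\ref{sec:small}, with $\eps/2$ in place of $\eps$, to $d$ and an even $d''\sim n^{1/300}$; we choose $c$ small enough for this as well. By Theorem~\ref{thm:sandwich}, $\G(n,d'')$ is a.a.s.\ contained in $\G(n,d')$ under a suitable coupling. Theorem~\ref{thm:main} follows.\qed

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

\subsection{Short cycles}

A $D$-tuple $\bM$ with pin $F_0$ is \emph{tidy} if $\Gamma(\bM)$ has at most $n^{1/15}$ vertices, and no connected subgraph of $\bM-F_0$ with at most $2L$ edges contains two cycles, two vertices of $S$, or a cycle and a vertex of $S$. The short cycles of a tidy tuple are vertex-disjoint and avoid $S$. The next lemma is a routine switching calculation, in the style of~\cite{MWW}.

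\begin{lemma}\label{lem:cycles}
Let $30\le D\le n^{1/100}$. A standard $D$-tuple $\bM$ is a.a.s.\ tidy. For $b\in\{D-2,D\}$ and $3\le\ell\le L$, the number of $\ell$-cycles of $\bM|_b$ that avoid $S$ has variance $O(D^\ell)$ and mean $\lambda_\ell(b)+o(1)$, where
\[
\lambda_\ell(b)=\frac{(b-1)^\ell+(-1)^\ell(b-1)}{2\ell}.
\]
\end{lemma}

\begin{proof}
Condition on $\bM$ containing a set $E\supseteq F_0$ of $O(|S|+L)$ coloured edges, none of colour $i$ at $u$ or $v$. If $uv\in M_i$, there are $n-O(D+|E|)$ oriented edges $xy\in M_i-E$ for which replacing $uv,xy$ by $ux,vy$ creates no parallel edges. The result determines the original tuple. Hence
\[
\pr(uv\in M_i\mid E\subseteq\bM)\le\big(1+O((D+|E|)/n)\big)/n.
\]
If $uv\notin M_i$, put $x=M_i(u)$ and $y=M_i(v)$. We can switch back unless $uv$ or $xy$ is already an edge. When $E$ does not join $u$ and $v$, this has probability $O((D+|E|)/n)$ by the upper bound. Each result arises at most $n$ times, so in this case the matching lower bound holds too. Consequently a set $H$ of at most $3L$ coloured edges outside $F_0$ satisfies
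\begin{equation}\label{subgraph}
\pr(H\subseteq\bM)\le(1+O(n^{-0.9}))\,n^{-e(H)},
\end{equation}
with equality if $H$ is simple, properly coloured and avoids $S$.

A minimal subgraph forbidden in a tidy tuple has one of $O(L^3)$ shapes, and has more edges than it has vertices outside $S$. The expected number of these is $O(L^3(1+|S|)^2D^{2L}/n)=o(1)$. The expected number of vertices on short cycles avoiding $S$ is $O(D^L)$. So $\bM$ is a.a.s.\ tidy.

An $\ell$-cycle has $2\ell\lambda_\ell(b)$ proper edge-colourings with $b$ colours, which gives the mean. Ordered pairs of vertex-disjoint cycles contribute at most $\lambda_\ell(b)^2+o(1)$ to the second moment. If two distinct cycles meet, their union is obtained from the first by adding $i\ge1$ ears. Such pairs contribute at most $\sum_{i\ge1}L^{O(i)}D^{2L}n^{-i}=o(1)$.
\end{proof}

\subsection{Depth and resampling}

Let the symmetric group $\mathfrak S_n$ act orthogonally on a finite-dimensional space $V$. A vector has \emph{depth at most $t$} if it is a sum of vectors, each fixed by the pointwise stabiliser of some set of at most $t$ vertices. Let $V_t$ consist of the vectors of depth at most $t$ that are orthogonal to all vectors of depth at most $t-1$. We say that these have \emph{exact depth $t$}. An equivariant linear map preserves exact depth, because both it and its adjoint preserve depth at most $t$.

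By the branching rule~\cite{JK}, $V_t$ is the sum of the irreducible components whose Young diagram $\mu$ has first row of length $n-t$. On such a component, the average of all transpositions acts as the scalar $\binom n2^{-1}\sum_{(i,j)\in\mu}(j-i)$; see~\cite{DS}. This scalar is at most $(\mu_1-1)/(n-1)$. So, for a uniformly random transposition $\tau$,
\begin{equation}\label{transp}
\tfrac12\,\ex_\tau\|\varphi-\tau\varphi\|^2\ge\frac tn\,\|\varphi\|^2\qquad(\varphi\in V_t).
\end{equation}

From now on $n=2m$ and $V=L^2(\M)$, where $\M$ is the set of perfect matchings of $K_n$ with the uniform measure. Then $V_0$ consists of the constants.

\begin{lemma}\label{lem:noise}
Let $M\in\M$ be uniform, and let $R$ be a uniformly random set of $r$ edges of $M$. For $t\ge1$ and $\varphi\in V_t$,
\[
\big\|\ex[\varphi(M)\mid M\setminus R]\big\|^2\le\frac{Cn}{(r+1)t}\,\|\varphi\|^2.
\]
\end{lemma}

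\begin{proof}
We may assume $r\ge2$. Fix $M$, and let $P$ be a uniformly random pair of edges of $R$. We first show that every function $\chi$ of $R$ satisfies
\begin{equation}\label{bessel}
\var\big(\ex[\chi\mid P]\big)=O(1/r)\,\ex\chi^2.
\end{equation}
By duality it suffices to show $\ex\,\xi(P)\xi(P')=O(1/r)$, where $\xi$ has mean $0$ and variance $1$, and $P,P'$ are independent given $R$. The two pairs meet with probability $O(1/r)$. Given that they do not, they form a uniformly random couple of disjoint pairs in $M$. The conditional expectation is then $O(1/m)$, since $\xi$ sums to zero. This proves~\eqref{bessel}.

Put $\psi=\ex[\varphi\mid M\setminus R]$ and $\N\varphi=\ex[\psi\mid M]$. The operator $\N$ is equivariant and positive semidefinite, and $\langle\varphi,\N\varphi\rangle=\ex\psi^2$. So we may assume that $\|\varphi\|=1$ and $\N\varphi=\nu\varphi$, and then $\ex\psi^2=\nu$.

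For a pair $P\subseteq M$ let $\psi_P(M)=\ex[\psi\mid M,\ P\subseteq R]$. A transposition $\tau$ either fixes $M$ or moves exactly one pair $P$ of its edges. In the second case $M\setminus P=\tau M\setminus\tau P$, and hence $\psi_P(M)=\psi_{\tau P}(\tau M)$. The average of $\psi_P(M)$ over $P$ is $\N\varphi(M)$. By~\eqref{transp} and~\eqref{bessel},
\[
\frac tn\,\nu^2\le\tfrac12\,\ex\big(\N\varphi(M)-\N\varphi(\tau M)\big)^2\le2\,\ex\big(\psi_P(M)-\N\varphi(M)\big)^2=O(\nu/r).\qedhere
\]
\end{proof}

\subsection{Kempe swaps}

The multigraph $M_a\cup M_b$ is a disjoint union of even cycles. Let $Q_{ab}$ be the operator that averages a function of a tuple over all ways of exchanging the colours $a$ and $b$ on some of these cycles. It is an equivariant orthogonal projection, and it fixes every function of $U(\bM)$. For $\varphi\in V$, regarded as a function of $M_1$, define $\Lambda\varphi=\ex[Q_{12}\varphi\mid M_1]$. Then $\Lambda$ is an equivariant positive semidefinite contraction of $V$.

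\begin{lemma}\label{lem:kempe}
For $t\ge1$, the norm of $\Lambda$ on $V_t$ is at most $Ct^{-1/4}$.
\end{lemma}

\begin{proof}
Let $c(M_1,M_2)$ be the number of cycles of $M_1\cup M_2$. For a fixed matching $M_1$ on $2r$ points, following the cycles one edge at a time gives
\[
\sum_{M_2}x^{c(M_1,M_2)}=z_r(x):=x(x+2)\cdots(x+2r-2).
\]
For fixed $x>0$, $z_r(x)$ has order $2^rr!\,(r+1)^{x/2-1}$.

Let $M_1,M_2\in\M$ be independent and uniform. Select each cycle with probability $1/2$, let $W$ be the vertex set of the selected cycles, and let $\widetilde M$ agree with $M_2$ on $W$ and with $M_1$ elsewhere. Then $\langle\varphi,\Lambda\varphi\rangle=\ex\,\varphi(M_1)\varphi(\widetilde M)$. The triple $(M_1,M_2,W)$ has probability proportional to $2^{-c(M_1,M_2)}$, which factorises over $W$ and its complement. Hence, given $M_1$, we have $|W|=2r$ with probability
\begin{equation}\label{beta}
\binom mr\frac{z_r(1/2)\,z_{m-r}(1/2)}{z_m(1)}=O\big(m^{1/2}(r+1)^{-3/4}(m-r+1)^{-3/4}\big),
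\end{equation}
and given also $r$, the edges of $M_1$ inside $W$ form a uniformly random $r$-subset $R$ of $M_1$.

Condition on $W$ and $M_1\setminus R$. The restrictions of $M_1$ and $M_2$ to $W$ have uniform marginals and joint law proportional to $2^{-c}$. They define a symmetric Markov operator on the matchings of $W$. The sum of the squares of its eigenvalues is
\[
z_r(1/4)\,z_r(1)/z_r(1/2)^2=O((r+1)^{1/8}).
\]
We now use the familiar multiplicity argument (compare~\cite{Gow}). The operator commutes with $\mathfrak S_{2r}$. The functions orthogonal to the constants contain no trivial representation, and no sign representation, since every matching is fixed by a transposition. For $r\ge3$, all other irreducible representations have dimension at least $2r-1$~\cite{JK}. So each nontrivial eigenvalue is $O((r+1)^{-7/16})$, which also holds trivially for $r\le2$.

For $\varphi\in V_t$ with $\|\varphi\|=1$, this bound and Lemma~\ref{lem:noise} give
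\[
\langle\varphi,\Lambda\varphi\rangle\le C\,\ex\Big[\min\Big\{1,\frac{n}{(r+1)t}\Big\}+(r+1)^{-7/16}\Big].
\]
For $r\le m/2$, the probability~\eqref{beta} is $O(m^{-1/4}(r+1)^{-3/4})$, so these $r$ contribute $O(t^{-1/4}+m^{-1/4})$. The other $r$ contribute $O(t^{-1}+m^{-7/16})$. As $t\le n$, the lemma follows.
\end{proof}

For $h\in L^2(\M^q)$ and $\bt=(t_1,\ldots,t_q)$, let $h_\bt$ be the component of $h$ in $V_{t_1}\otimes\cdots\otimes V_{t_q}$. Write $|\bt|=\sum_it_i$. Under the diagonal action of $\mathfrak S_n$, the function $h_\bt$ has depth at most $|\bt|$.

\begin{lemma}\label{lem:block}
If $h\in L^2(\M^{16})$ is fixed by every $Q_{ab}$, then $\sum_{t\ge1}t\,\|h_{(t,0,\ldots,0)}\|^2\le C\var h$.
\end{lemma}

\begin{proof}
Fix $t\ge1$. Put $\psi_0=h_{(t,0,\ldots,0)}$, and for $0\le i\le3$ put
\[
\psi_{i+1}=\prod_{a=1}^{2^i}Q_{a,a+2^i}\,\psi_i.
\]
The function $\psi_i$ depends only on the first $2^i$ matchings, and it has exact depth $t$ under the diagonal action. So its components with $|\bt|<t$ vanish, and for $i\le3$ every remaining component has some $t_a\ge t/8$. By Lemma~\ref{lem:kempe},
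\[
\|\psi_{i+1}\|^2=\langle\psi_i,\Lambda^{\otimes2^i}\psi_i\rangle\le Ct^{-1/4}\|\psi_i\|^2.
\]
Thus $\|\psi_4\|^2\le Ct^{-1}\|\psi_0\|^2$. Let $h^{(t)}$ be the part of $h$ of exact depth $t$ under the diagonal action. Since the operators $Q_{ab}$ are self-adjoint and fix $h$,
\[
\|\psi_0\|^2=\langle h,\psi_0\rangle=\langle h,\psi_4\rangle=\langle h^{(t)},\psi_4\rangle.
\]
Hence $t\|\psi_0\|^2\le C\|h^{(t)}\|^2$. Summing over $t\ge1$ proves the lemma, because the $h^{(t)}$ are orthogonal to each other and to the constants.
\end{proof}

\subsection{The part of large depth}

In the setting of Theorem~\ref{thm:smooth}, let $h={\bf1}\{U(\bM)\notin\A\}$ and $j=q-D$. Then $\bar h$ is the sum of the $h_\bt$ over those $\bt$ whose last $j$ entries vanish. Let $\bar h_{\le L}$ be the part of this sum with $|\bt|\le L$. We show that
\begin{equation}\label{high}
\|\bar h-\bar h_{\le L}\|^2\le\eta+C\eta^{-15}\frac{q}{jL}.
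\end{equation}

The weights $w(\bt)=\|h_\bt\|^2$ have sum at most $1$ and are symmetric in the entries of $\bt$. Let $w_s$ and $W_s$ be the sums of $w(\bt)$ and of $|\bt|\,w(\bt)$ over the $\bt$ with exactly $s$ nonzero entries. Fix $\bt'=(t_{17},\ldots,t_q)$. Projecting $h$ onto $V_{t_{17}}\otimes\cdots\otimes V_{t_q}$ in the last $q-16$ coordinates commutes with $Q_{ab}$ for $a,b\le16$. Apply Lemma~\ref{lem:block} to this projection with $M_{17},\ldots,M_q$ fixed, and then average over these matchings. We get
\[
\sum_{t\ge1}t\,w(t,0,\ldots,0,\bt')\le C\sum_{{\bf a}\ne{\bf0}}w({\bf a},\bt').
\]
Sum this over all $\bt'$ with exactly $s-1$ nonzero entries, and use symmetry. With $(x)_i$ the falling factorial,
\[
\frac{W_s}{q}\cdot\frac{(q-s)_{15}}{(q-1)_{15}}\le C\sum_{s'=s}^{s+15}\frac{16s'}{q}\,w_{s'}.
\]
If $1\le s\le(1-\eta)q$, then $q-s\ge\eta q\ge30$, and so $W_s\le C\eta^{-15}s\sum_{s'=s}^{s+15}w_{s'}$.

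If $\bt$ has $s$ nonzero entries, a random rearrangement of $\bt$ vanishes in the last $j$ places with probability at most $(1-s/q)^j$. So the terms with $s>(1-\eta)q$ contribute at most $\eta$ to the left side of~\eqref{high}. The others contribute at most
\[
\sum_{1\le s\le(1-\eta)q}e^{-js/q}\,\frac{W_s}{L}\le\frac{C\eta^{-15}}{L}\max_{s}\,se^{-js/q}\le C\eta^{-15}\frac{q}{jL}.
\]
This proves~\eqref{high}.

\subsection{The part of small depth}

A function on $\M$ that is fixed by the pointwise stabiliser of a set $T$ depends only on the edges inside $T$. Hence $\bar h_{\le L}$ is a linear combination of indicators ${\bf1}\{H\subseteq\bM|_D\}$, where $H$ is a coloured multigraph with at most $L$ edges. It is also invariant under the permutations fixing $S$ pointwise. Averaging over them, we see that $\bar h_{\le L}$ is a linear combination of the numbers $\emb(H)$ of colour-preserving injective embeddings of $H$ into $\bM|_D$ that fix $S$ pointwise. Here we include $S$ in the vertex set of $H$.

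We claim that if $\bM|_D$ is tidy, then $\emb(H)$ is determined by $\Gamma(\bM|_D)$. The proof is a coloured version of the usual recursion for subgraph counts in regular graphs (see~\cite{Wan}), by induction on the number of vertices of $H$ outside $S$. We may assume that $H$ is properly coloured. An isolated vertex outside $S$ contributes a known factor. Suppose that $v\notin S$ is a leaf, joined to $x$ in colour $i$. Every embedding of $H-v$ extends uniquely along the edge of colour $i$ at the image of $x$, although possibly not injectively. Therefore
\[
\emb(H)=\emb(H-v)-\sum_{y\in V(H)\setminus\{v,x\}}\emb(H-v+xy),
\]
where $xy$ has colour $i$, and induction applies. In the remaining case every vertex outside $S$ has degree at least $2$. By tidiness, $\emb(H)=0$ unless each component of $H$ is a single vertex of $S$ or a cycle avoiding $S$. Such cycles can only be embedded in $\Gamma(\bM|_D)$, and the claim follows.

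So on tidy tuples $\bar h_{\le L}$ agrees with a function of $\Gamma(\bM|_D)$. Let $g$ be this function, truncated to $[0,1]$, and set $g=0$ where it is not yet defined. Since $0\le\bar h\le1$, Theorem~\ref{thm:smooth} follows from~\eqref{high} and Lemma~\ref{lem:cycles}.\qed

\section{Proof of Theorem~\ref{thm:embed}}\label{sec:embed}

For a coloured multigraph $F$, let $\T(F)$ be the set of $D$-tuples that contain $F$ and in which every short cycle lies in $F$. The main step is the following coupling.

\begin{lemma}\label{lem:reroute}
Let $F$ and $F^*$ be coloured multigraphs of maximum degree at most $2$ on a set $Z$ of at most $n^{1/10}$ vertices, with $\T(F)$ and $\T(F^*)$ nonempty. Uniformly random tuples $\bM\in\T(F)$ and $\bM^*\in\T(F^*)$ can be coupled so that a.a.s.
\[
U(\bM^*|_{D-2}-F^*)\subseteq U(\bM-F).
\]
\end{lemma}

We first describe a random switching that carries $\T(F)$ almost uniformly to $\T(F^*)$. We then show that the edges it adds to the first $D-2$ matchings can be taken from $M_{D-1}\cup M_D$.

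\subsection{Edge probabilities in $\T(F)$}

\begin{lemma}\label{lem:query}
Let $\bM\in\T(F)$ be uniform, and condition on $E\subseteq\bM$, where $E\supseteq F$. Suppose that $n_0\ge n/2$ vertices, including $u$, meet no edge of $E$ of colour $i$. Then $M_i(u)$ takes each value with probability at most $1/(n_0-O(D^L))$. In particular, it is within distance $O(D^L/n)$ of the uniform distribution on the other $n_0-1$ vertices.
\end{lemma}

\begin{proof}
Suppose $uv\in M_i$. There are $n_0-O(D^L)$ oriented edges $xy\in M_i-E$ at distance at least $L$ from $\{u,v\}$. Replace $uv,xy$ by $ux,vy$. A new cycle contains either a path of $\bM$ between $\{u,v\}$ and $\{x,y\}$, or a path of $\bM$ that forms a cycle with the edge $uv\notin F$. In both cases it is not short. So the result lies in $\T(F)$ and contains $E$. Given $v$, it determines $\bM$, $x$ and $y$, which proves the bound.
\end{proof}

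The lemma shows that a set $H$ of at most $L$ edges outside $F$ is present with probability at most $(3/n)^{e(H)}$. Since $L|Z|^2(3D)^L/n=o(1)$, a.a.s.
\begin{equation}\label{far}
\mbox{no path of length at most $L$ in $\bM-F$ joins two distinct vertices of $Z$.}
\end{equation}

\subsection{The switching}\label{sec:switch}

A vertex is a \emph{terminal of colour $i$} if it meets an edge of colour $i$ in exactly one of $F$ and $F^*$. There is an even number of terminals of each colour. Fix a pairing of them; there are at most $2|Z|$ pairs in all. For a terminal $u$ of colour $i$, put $u^+=u$ if its edge of colour $i$ belongs to $F$, and $u^+=M_i(u)$ otherwise.

Let $r=\lceil0.55\log_2n\rceil$. For each pair $(u,v)$, of colour $i$ say, choose $a_1,\ldots,a_{2r}\in[n]$ independently and uniformly, and put $b_k=M_i(a_k)$. The \emph{route} of the pair is
\[
u,\ u^+,\ a_1,\ b_1,\ \ldots,\ a_{2r},\ b_{2r},\ v^+,\ v,
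\]
where $u^+$ is listed only once if it equals $u$, and likewise $v^+$. The switching replaces $F$ by $F^*$, and makes the following changes in colour $i$ along each route. It removes the edges $a_kb_k$, and also $uu^+$ and $vv^+$ where these are edges. It adds the $2r+1$ edges
\begin{equation}\label{added}
u^+a_1,\quad b_1a_2,\quad\ldots,\quad b_{2r-1}a_{2r},\quad b_{2r}v^+.
\end{equation}
If the interior vertices of all routes are distinct and lie outside $Z$, the result is a $D$-tuple. We call the switching \emph{valid} if, in addition, the result lies in $\T(F^*)$.

The switching is a.a.s.\ valid. Indeed,~\eqref{far} holds a.a.s., and then the vertices $u^+\ne u$ are distinct and lie outside $Z$. There are $O(n^{1/10}\log n)$ chosen vertices $a_k$, and $D^{L+2}\le n^{0.07}$. So a.a.s.\ they are at distance more than $L+2$ from each other and from $Z$. Suppose that the result has a short cycle not contained in $F^*$. If this cycle uses no edge from~\eqref{added}, then it contains a cycle of $\bM-F$, or a path of $\bM-F$ between two distinct vertices of $Z$. Both are impossible. Otherwise it enters some set $\{a_k,b_k\}$ along an added edge. By the distance condition, it continues in $\bM-F$ to the other vertex of that set, where the only other nearby added edge begins. Together with $a_kb_k$ this gives a short cycle of $\bM$ not contained in $F$, which is also impossible.

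The inverse operation is a switching of the same kind with $F$ and $F^*$ exchanged. For each pair, it chooses one vertex for every edge in~\eqref{added} that does not contain $u$ or $v$. That number lies between $2r-1$ and $2r+1$, and depends only on $F$, $F^*$ and the pair. The same argument shows that it is a.a.s.\ valid for a uniform member of $\T(F^*)$. Valid switchings in the two directions are in bijection, since both are described by the two tuples and the routes. Each direction is uniform on a finite set, of which the valid switchings form a proportion $1-o(1)$. Hence the result of the switching is within distance $o(1)$ of the uniform distribution on $\T(F^*)$.

\subsection{Finding the routes: proof of Lemma~\ref{lem:reroute}}

The first $D-2$ matchings of the result depend only on $\bM|_{D-2}$ and on the vertices chosen for pairs of colour at most $D-2$. It therefore suffices to choose those vertices so that a.a.s.\ all edges~\eqref{added} are found in $(M_{D-1}\cup M_D)-F$, while their joint law with $\bM|_{D-2}$ changes by $o(1)$.

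Condition on $\bM|_{D-2}$. We may assume that the vertices $u^+\ne u$ for these colours are distinct and lie outside $Z$. We will reveal $O(n^{0.65})$ edges of $M_{D-1}$ and $M_D$, one at a time; the edges of $F$ count as already revealed. By Lemma~\ref{lem:query}, at a total cost of $O(n^{0.65}D^L/n)=o(1)$, we may treat $M_{D-1}$ and $M_D$ as independent and uniform subject to containing their edges of $F$.

A \emph{half-edge} is a vertex together with one of the colours $D-1$ and $D$. To each terminal $u$ of colour at most $D-2$, assign a half-edge at $u^+$ that is not used by $F$, and call it the \emph{port} of the terminal. The ports can be chosen distinct, because $F$ has maximum degree at most $2$. We maintain a set $T$ of seen vertices, which initially consists of $Z$ and the vertices $u^+$. Both ends of every revealed edge are added to $T$.

Treat the pairs one after another. For a pair $(u,v)$ of colour $i$, we \emph{probe} a half-edge as follows. If its edge has already been revealed, the probe fails. Otherwise reveal the other end $a$ and put $b=M_i(a)$. The probe succeeds if neither $a$ nor $b$ was in $T$, and then the two half-edges at $b$ are its children. In either case add $a$ and $b$ to $T$.

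Starting from each of the two ports as generation $0$, probe generations $0,\ldots,r-1$. This grows two binary trees. Next reveal, one at a time, the unrevealed half-edges of colour $D$ in generation $r$ of the first tree. Stop when one of them is joined to a half-edge in generation $r$ of the second tree. The two branches and this last edge form a route with the required edges~\eqref{added}. Half-edges are always taken in a fixed order of their positions in the trees. If no route is found, choose the vertices $a_k$ uniformly at random.

Over the whole process we reveal $O(|Z|2^r)=O(n^{0.65})$ edges, and $|T|=O(n^{0.65})$. A given half-edge is revealed from its other end with probability $O(n^{-0.35})$. A given probe lands in $T\cup M_i(T)$ with probability $O(n^{-0.35})$. So each of the $2^{r-1}$ positions of colour $D$ in generation $r$ of a tree is missing or already revealed with probability $O(rn^{-0.35})$. By Markov's inequality, with probability $1-O(rn^{-0.35})$ both trees have at least $2^{r-2}$ such half-edges available. The last stage then fails with probability at most
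\[
(1-2^{r-2}/n)^{2^{r-3}}\le\exp(-n^{0.1}/32).
\]
Summing over the at most $2n^{1/10}$ pairs, a.a.s.\ every route is found.

It remains to identify the law of the routes. Condition on the history before a pair of colour $i$ is treated, and let $T$ be the seen set at that time. Consider the group of permutations that preserve $M_i$ and fix $T\cup M_i(T)$ pointwise. It preserves the conditional law of $(M_{D-1},M_D)$, and the search for this pair commutes with it. It acts transitively on the sequences $(a_1,\ldots,a_{2r})$ that lie in distinct edges of $M_i$ outside $T\cup M_i(T)$, and a successful search returns such a sequence. So, given success, the sequence is uniform among these, and is within distance $O(rn^{-0.35})$ of uniform on $[n]^{2r}$. The sum of these errors over all pairs is $o(1)$. With Section~\ref{sec:switch}, this proves Lemma~\ref{lem:reroute}.\qed

\subsection{Replacing the short cycles}

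Let $\bM$ and $\bM^*$ be as in Theorem~\ref{thm:embed}, and take them independent. Put $\Gamma=\Gamma(\bM)$ and $\Gamma^*=\Gamma(\bM^*)$, and define
\[
\alpha(\Gamma)=\pr(U(\bM-F_0)\in\A\mid\Gamma),\qquad\alpha^*(\Gamma^*)=\pr(U(\bM^*|_{D-2}-F_0^*)\in\A\mid\Gamma^*).
\]
Call $(\Gamma,\Gamma^*)$ \emph{compatible} if both arise from tidy tuples and, for every $3\le\ell\le L$, the number of $\ell$-cycles of $\Gamma^*$ using only colours at most $D-2$ does not exceed the number of $\ell$-cycles of $\Gamma$. We have $\lambda_\ell(D)-\lambda_\ell(D-2)\ge(D-3)^{\ell-1}-1$. By Lemma~\ref{lem:cycles} and Chebyshev's inequality, compatibility fails with probability at most
\[
o(1)+\sum_{\ell\ge3}O\Big(\frac{D^\ell}{(D-3)^{2\ell-2}}\Big)=O(1/D)+o(1).
\]
We show that every compatible pair satisfies
\begin{equation}\label{compare}
\alpha(\Gamma)\ge\alpha^*(\Gamma^*)-o(1).
\end{equation}
Multiplying~\eqref{compare} by $g(\Gamma)$ and taking expectations then proves Theorem~\ref{thm:embed}, as $\Gamma$ and $\Gamma^*$ are independent.

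Whether the first $a$ matchings are disjoint is determined by the short cycles. So, given $\Gamma$ and $\Gamma^*$, the tuples are uniform on $\T(F_0\cup\Gamma)$ and $\T(F_0^*\cup\Gamma^*)$. Relabelling $\Gamma^*$ outside $S$ does not change $\alpha^*$. Relabel it so that its cycles of length at least $3$ with all colours at most $D-2$ lie on distinct cycles of $\Gamma$, and its other cycles avoid $S\cup V(\Gamma)$. Delete one edge from each of these other cycles, choosing colour $D-1$ or $D$ when possible. What remains of them is a family $P$ of $p$ disjoint coloured paths. Every edge of $\Gamma^*$ of colour at most $D-2$ now joins two vertices that are adjacent in $\Gamma\cup P$. Set
\[
F=F_0\cup\Gamma\cup P,\qquad F^*=F_0^*\cup\Gamma^*,\qquad Z=S\cup V(\Gamma)\cup V(P).
\]
Then $|Z|\le n^{1/10}$ for large $n$, and $\T(F)$ consists of the members of $\T(F_0\cup\Gamma)$ that contain $P$.

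In any member of $\T(F_0\cup\Gamma)$, a path with prescribed colours is determined by its first vertex. Each of its steps is a bijection of $[n]$. A properly coloured walk of length less than $L$ that avoids $V(\Gamma)$ repeats no vertex. Hence every member has $(1-O(pL|Z|/n))n^p=(1-o(1))n^p$ embeddings of $P$ that avoid $S\cup V(\Gamma)$. By symmetry and double counting, conditioning on the presence of $P$ changes the probability of any $S$-invariant event about $U(\bM-F_0)$ by $o(1)$. In particular $\T(F)$ is nonempty, and a uniform $\bM\in\T(F)$ satisfies $\pr(U(\bM-F_0)\in\A)=\alpha(\Gamma)+o(1)$.

Finally, couple this $\bM$ with a uniform $\bM^*\in\T(F^*)$ by Lemma~\ref{lem:reroute}. Then a.a.s.
\[
U(\bM^*|_{D-2}-F_0^*)\subseteq U(\bM-F)\cup U(\Gamma\cup P)=U(\bM-F_0).
\]
As $\A$ is increasing,~\eqref{compare} follows.\qed

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:nest}}

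\subsection{Proof of Theorem~\ref{thm:lower}}

Let $d$ be the largest even integer with $d^k\le n/10$. Since $n^{1/k}\ge k\ge9$, we have $d\ge k/2$, and therefore $d^k\ge e^{-2k/d}n/10=\Omega(n)$. Let $H$ consist of three internally disjoint paths with the same two ends, with $k$ edges in total and lengths differing by at most one. It has $k-1$ vertices and at most $12$ automorphisms. Let $\A$ be the property of containing $H$, and let $Y$ count the copies of $H$.

By Theorem~\ref{thm:edge}, for $d\le d'\le d+d/k$, a graph $H'$ with at most $2k$ edges lies in $\G(n,d')$ with probability
\[
(1+o(1))(d'n)^{-e(H')}\prod_v(d')_{d_v^{H'}}\le(1+o(1))(d'/n)^{e(H')}.
\]
So in $\G(n,d')$ we have $\ex Y\le(1+o(1))(d')^k/n\le(1+o(1))e/10<1/2$. In $\G(n,d)$ we have $\ex Y=\Omega(1)$, because $(1-1/d)^k=\Omega(1)$.

To bound $\ex Y^2$ in $\G(n,d)$, classify the pairs of copies by the graph $J$ of their common vertices and edges. Each way of overlapping contributes $O(n^{e(J)-v(J)}d^{-e(J)})$. The cases where $J$ is empty or equals $H$ contribute $O(1)$. Otherwise let $J$ have $i\ge1$ components; there are $k^{O(i)}$ such overlaps. Either $J$ is a forest, or it has exactly one cycle and at least $k/2$ edges. In both cases the contribution is $O(n^{-i/2})$. Since $k\le\log n$, we obtain $\ex Y^2=O(1)$, and so $\pr(Y>0)\ge(\ex Y)^2/\ex Y^2=\Omega(1)$.\qed

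\subsection{Proof of Theorem~\ref{thm:nest}}

Take $K$ from Theorem~\ref{thm:main} with $\eps^2$ in place of $\eps$. We use Strassen's theorem with deficiency~\cite{Kop}, which was applied to regular graphs in~\cite{IMSZ}. It says that two finitely supported random variables can be coupled to satisfy a given relation with probability at least $1-\eps$ if and only if, for every set of values of the first, its probability exceeds that of the set of related values of the second by at most $\eps$. We apply it to the isomorphism classes of $G$ and $G'$.

Let $\mathcal B$ be a graph property, and let $\A$ consist of the graphs containing a member of $\mathcal B$. We need $\pr(G\in\mathcal B)\le\pr(G'\in\A)+\eps$, which is trivial unless $\pr(G\in\mathcal B)\ge\eps$. In that case $\pr(\G(n,d)\in\A)\ge\eps^2$. Theorem~\ref{thm:main} gives $\pr(\G(n,d')\notin\A)\le\eps^2$, and so $\pr(G'\notin\A)\le\eps$, as required. Given the coupled isomorphism classes, choose nested representatives when possible, and relabel both by one uniformly random permutation.\qed

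\medskip
Conversely, Theorem~\ref{thm:nest} implies Theorem~\ref{thm:main}, by taking $\mathcal P=\A$ and letting $\mathcal Q$ be its complement.

\section{Future research}

We do not claim that the constant $5$ in Theorem~\ref{thm:main} is optimal. Theorem~\ref{thm:smooth} needs only one additional matching. The other four are spent in the two applications of Theorem~\ref{thm:embed}, and we expect that they can be saved.

\begin{con}
For even $n$, Theorem~\ref{thm:main} holds with $1$ in place of $5$.
\end{con}

Our proof gives no explicit value of $K$, because it uses Theorem~\ref{thm:contig} qualitatively. It would be interesting to find the true dependence of $K$ on $\eps$, and in particular to decide whether containing a subgraph with two cycles, as in Theorem~\ref{thm:lower}, gives asymptotically the widest window.

\end{document}
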